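\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large Short proofs of the almost complete $r$-cross $t$-intersection theorems for vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\geq3$, and let $\F_1,\ldots,\F_r$ be $r$-cross $t$-intersecting families of subspaces of $\mathbb{F}_q^n$, of dimensions $k_1\geq\cdots\geq k_r\geq t$. Li, Lv and Wen recently proved that
$$\prod_{i=1}^r|\F_i|\leq\prod_{i=1}^r{n-t\brack k_i-t}\quad\text{whenever}\quad n\geq\frac{r}{r-1}(k_1+t)+1,$$
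and determined when equality holds. For $t=1$ this leaves at most three values of $n$ open in a conjecture of Frankl and Tokushige.

We give a self-contained proof of their theorem, including the case of equality, in about one page. To each family we attach a subspace $S$ that maximizes $q^{c\dim S}$ times the number of members containing $S$, for a suitable $c$. The theorem then follows from two union bounds. The same device gives short proofs of their theorems on $r$-wise $t$-intersecting families and on non-trivial $r$-cross $t$-intersecting families.
\end{abstract}

\section{Introduction}
The Erd\H{o}s--Ko--Rado theorem \cite{EKR} says that, on a large enough ground set, a $t$-intersecting family of $k$-sets is largest when its members share $t$ fixed points. Its analogue for subspaces is due to Hsieh \cite{Hsieh} and to Frankl and Wilson \cite{FW}. This paper concerns the version for several families of subspaces.

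Throughout, $t$ is a positive integer, $[r]=\{1,\ldots,r\}$, and $V$ is a vector space of dimension $n$ over $\mathbb{F}_q$. The $k$-subspaces of $V$ form a set ${V\brack k}$ of size ${n\brack k}$, where
$${a\brack b}=\prod_{i=0}^{b-1}\frac{q^{a-i}-1}{q^{b-i}-1}$$
for $b\geq0$, and ${a\brack b}=0$ for $b<0$. Families $\F_i\subseteq{V\brack k_i}$ $(i\in[r])$ are \emph{$r$-cross $t$-intersecting} if, however one member is selected from each family, the selected members have a $t$-subspace in common. We always order the families so that $k_1\geq\cdots\geq k_r\geq t$.

For $r=2$ and $n\geq2k_1$, the maximum of $\prod_i|\F_i|$ was found by Tokushige \cite{Tok} when $k_1=k_2$, and by Suda and Tanaka \cite{SuT} when $t=1$. For arbitrary $r$ and $t$, it was found by Cao, Lu, Lv and Wang \cite{CLLW} when $n\geq k_1+k_2+t+1$, and by Wen and Lv \cite{WL} when $n\geq k_1+k_r+2$ (or $n\geq k_1+k_r+1$ and $q\geq3$). Frankl and Tokushige expected a much smaller $n$ to suffice when the $k_i$ are close to each other.

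\begin{conjecture}[\cite{FT}]\label{conj}
For $(r-1)n\geq rk_1$, all $r$-cross $1$-intersecting families $\F_i\subseteq{V\brack k_i}$ $(i\in[r])$ satisfy $\prod_{i=1}^r|\F_i|\leq\prod_{i=1}^r{n-1\brack k_i-1}$.
\end{conjecture}

Shimizu and Tokushige \cite{ShT} used a junta theorem to confirm this when $k_1=\cdots=k_r$ and $n-k_1$ is large in terms of $q$ and $r$. Li, Lv and Wen \cite{LLW} confirmed it for arbitrary $k_i$ and $q$, apart from at most three values of $n$.

\subsection{Main results}
The three theorems below are due to Li, Lv and Wen \cite[Theorems 1.1--1.3]{LLW}, and our contribution lies in the proofs. Our chief aim is a short proof of the first, which is their main theorem.

\begin{theorem}\label{thm:main}
Suppose that $r\geq3$, $k_1\geq\cdots\geq k_r\geq t$ and $n\geq\frac{r}{r-1}(k_1+t)+1$. Then all $r$-cross $t$-intersecting families $\F_i\subseteq{V\brack k_i}$ $(i\in[r])$ satisfy
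$$\prod_{i=1}^r|\F_i|\leq\prod_{i=1}^r{n-t\brack k_i-t}.$$
The bound is attained exactly when there is a $t$-subspace $T$ such that each $\F_i$ consists of all $k_i$-subspaces containing $T$.
\end{theorem}

The argument extends to the other two theorems. A family $\F$ is \emph{$r$-wise $t$-intersecting} if $r$ copies of it are $r$-cross $t$-intersecting.

\begin{theorem}\label{thm:wise}
Suppose that $r\geq3$, $k\geq t$ and $n\geq\frac{rk-t}{r-1}+t+1$. Then an $r$-wise $t$-intersecting family $\F\subseteq{V\brack k}$ has at most ${n-t\brack k-t}$ members. The bound is attained exactly when $\F$ consists of all $k$-subspaces containing some $t$-subspace.
\end{theorem}

Call $\F_1,\ldots,\F_r$ \emph{non-trivial} if the intersection of all members of $\F_1\cup\cdots\cup\F_r$ has dimension less than $t$.

\begin{theorem}\label{thm:HM}
Suppose that $r\geq3$, $k_1\geq\cdots\geq k_r\geq t+1$ and $n\geq\frac{r}{r-1}(k_1+t)+4$. Then all non-trivial $r$-cross $t$-intersecting families $\F_i\subseteq{V\brack k_i}$ $(i\in[r])$ satisfy
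$$\prod_{i=1}^r|\F_i|\leq\left(q^{k_r-t}{t+1\brack1}{n-t-1\brack k_r-t}+{n-t-1\brack k_r-t-1}\right)\prod_{i=1}^{r-1}{n-t-1\brack k_i-t-1}.$$
The bound is attained exactly when, for some $(t+1)$-subspace $S$ and some index $z$ with $k_z=k_r$, the family $\F_z$ consists of all $k_z$-subspaces meeting $S$ in dimension at least $t$, and every other $\F_i$ consists of all $k_i$-subspaces containing $S$.
\end{theorem}

\subsection{Our techniques}
A \emph{$t$-cover} of a family is a subspace that meets every member in dimension at least $t$. The proof of Theorem \ref{thm:main} in \cite{LLW} works with minimum $t$-covers of auxiliary families of partial intersections. We use the following two steps instead.

\begin{itemize}
\item \emph{One extremal choice for each family.} The \emph{core} of $\F_i$ is a subspace that maximizes a weighted degree in $\F_i$, and is chosen without looking at the other families. Its definition immediately bounds the number of members through any $t$-subspace. If each core is a $t$-cover of the other families, these bounds multiply to give the theorem. This removes the need for covering numbers, truncated families, the iterative estimate and the monotonicity lemma in \cite[Lemmas 2.5, 2.7, 3.4 and Proposition 2.6]{LLW}.

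\item \emph{One count of flags.} Otherwise some member $F_j$ meets the core of another family in dimension less than $t$. We then count all choices from the $r-1$ families other than $\F_j$ at once, through flags $T\subseteq U\subseteq F_j$ of fixed dimensions. This replaces the max--min parameters $m_{i,j}$, the dimension inequality, the joint product estimates and the optimization in \cite[Lemmas 2.3 and 3.1--3.3]{LLW}.
\end{itemize}

Several ideas come from earlier work. Choosing a core is a form of the passage to a spread subfamily, as in Alweiss, Lovett, Wu and Zhang \cite{ALWZ} and Kupavskii and Zakharov \cite{KZ}. Ihringer and Kupavskii \cite[Section 3]{IK} developed spreadness for subspaces, and Lemma \ref{lem:core}(ii) is a variant of an argument in their peeling procedure. From \cite{LLW} we take the cyclic multiplication of bounds, and the idea that large partial intersections force a small product; our two cases play the roles of their cases of small and large $m_{i,j}$. In Section \ref{sec:HM} we also follow \cite{LLW} in sorting members by their intersection with a $t$-cover. No result of these papers is assumed.

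\subsection{Organization}
Section \ref{sec:prelim} defines cores and proves the one lemma needed for Theorem \ref{thm:main}. Theorems \ref{thm:main} and \ref{thm:wise} are proved in Section \ref{sec:product}. Section \ref{sec:HM} is needed only for Theorem \ref{thm:HM}.

\section{Preliminaries and core estimates}\label{sec:prelim}
For $a\geq b\geq1$ we have $q^{a-b}\leq\frac{q^a-1}{q^b-1}<q^{a-b+1}$. Applying this to each factor of ${a\brack b}={a\brack a-b}$ gives
\begin{equation}\label{eq:gauss}
{a\brack b}\leq q^{b(a-b+1)}\qquad\text{and}\qquad{a\brack b}\leq q^{(b+1)(a-b)},
\end{equation}
and the second inequality is strict if $a>b$. An $s$-subspace of $V$ lies in exactly ${n-s\brack k-s}$ subspaces of dimension $k$. For $s<k$, raising $s$ by one divides this number by $\frac{q^{n-s}-1}{q^{k-s}-1}$. Hence, for $1\leq x\leq k\leq n$ and $s\geq x$,
\begin{equation}\label{eq:ratio}
{n-s\brack k-s}\leq q^{-(n-k)(s-x)}{n-x\brack k-x}\qquad\text{and}\qquad{n\brack k}<q^{x(n-k+1)}{n-x\brack k-x}.
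\end{equation}

Let $\F\subseteq{V\brack k}$ be non-empty, where $k\geq t$, and let $c$ be a positive integer. Denote by $\F[S]$ the set of members of $\F$ that contain $S$. A \emph{$c$-core} of $\F$ is a subspace $S$ that maximizes
$$q^{c\dim S}\,|\F[S]|$$
among all subspaces of dimension at least $t$. The maximum is positive, so $\F[S]\neq\varnothing$.

\begin{lemma}\label{lem:core}
Let $S$ be a $c$-core of $\F$, and let $s=\dim S$.
\begin{itemize}
\item[\rm(i)] If $X\in{V\brack x}$ and $t\leq x\leq s$, then $|\F[X]|\leq q^{-(n-k-c)(s-x)}{n-x\brack k-x}$.
\item[\rm(ii)] If $G$ is a $t$-cover of $\F$ and $\dim(G\cap S)<t$, then $\dim G\geq t+c$.
\item[\rm(iii)] If a subspace $X$ lies in every member of $\F$, then $X\subseteq S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By maximality, $|\F[X]|\leq q^{c(s-x)}|\F[S]|\leq q^{c(s-x)}{n-s\brack k-s}$. Now apply \eqref{eq:ratio}.

(ii) Choose a subspace $W\subseteq G$ of dimension $w=\dim G-t+1$ with $W\cap S=\{0\}$. Every member of $\F$ meets $G$ in dimension at least $t$, so it contains a $1$-subspace $P$ of $W$. Since $\dim(S+P)=s+1$, maximality gives
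$$|\F[S]|\leq\sum_{P\in{W\brack1}}|\F[S+P]|\leq{w\brack1}q^{-c}|\F[S]|<q^{w-c}|\F[S]|.$$
Thus $w\geq c+1$, that is, $\dim G\geq t+c$.

(iii) We have $\F[S+X]=\F[S]$, so maximality forces $S+X=S$.
\end{proof}

\section{Product bounds for $r$-cross $t$-intersecting families}\label{sec:product}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
The families described in the theorem attain the bound. For the remaining assertions we may assume that no $\F_i$ is empty. Put $d=n-k_1$ and $c=d-t-1$. The hypothesis on $n$ says that
\begin{equation}\label{eq:hyp}
(r-1)c\geq k_1+t,
\end{equation}
so $c\geq1$. Let $S_i$ be a $c$-core of $\F_i$, and put $s_i=\dim S_i$ and $\rho_i=|\F_i|/{n-t\brack k_i-t}$. We must show that $\prod_i\rho_i\leq1$ and identify the case of equality.

\medskip
\noindent\textbf{Case 1.} $S_i$ is a $t$-cover of $\F_j$ for all $i\neq j$.

Every member of $\F_j$ contains a $t$-subspace of $S_i$. Since $n-k_j-c\geq t+1$, Lemma \ref{lem:core}(i) and \eqref{eq:gauss} give
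$$\rho_j\leq{s_i\brack t}q^{-(t+1)(s_j-t)}\leq q^{(t+1)(s_i-s_j)},$$
and the last inequality is strict unless $s_i=t$. Multiplying over $(i,j)=(1,2),(2,3),\ldots,(r,1)$ yields $\prod_i\rho_i\leq1$.

If equality holds, then every $s_i$ equals $t$. So for $i\neq j$ the subspace $S_i$ lies in every member of $\F_j$, and $S_i=S_j$ by Lemma \ref{lem:core}(iii). Thus one $t$-subspace lies in all members of all the families, and equality forces each $\F_i$ to contain every $k_i$-subspace through it.

\medskip
\noindent\textbf{Case 2.} There are $i\neq j$ and $F_j\in\F_j$ with $\dim(F_j\cap S_i)<t$.

Fix this $F_j$, and choose any $F_a\in\F_a$ for each $a\neq j$. The subspace $G=\bigcap_{a\neq i}F_a$ is a $t$-cover of $\F_i$ contained in $F_j$, so $\dim G\geq t+c$ by Lemma \ref{lem:core}(ii). In particular $k_j\geq t+c$. Take a $t$-subspace $T$ of $G\cap F_i$ and extend it to a $(t+c)$-subspace $U$ of $G$. Then
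\begin{equation}\label{eq:flag}
T\subseteq U\subseteq F_j,\qquad T\subseteq F_i,\qquad U\subseteq F_a\quad(a\neq i,j).
\end{equation}
There are ${k_j\brack t+c}{t+c\brack t}$ flags $T\subseteq U$ of these dimensions in $F_j$. A given flag allows at most ${n-t\brack k_i-t}$ choices of $F_i$ and, by \eqref{eq:ratio}, at most $q^{-dc}{n-t\brack k_a-t}$ choices of each $F_a$ with $a\neq i,j$. Therefore
$$\prod_{a\neq j}\rho_a\leq{k_j\brack t+c}{t+c\brack t}q^{-(r-2)dc}\leq q^{d(k_j-t-c)+t(d-t)-(r-2)dc},$$
where we used \eqref{eq:gauss} and $t+c+1=d$. Also $\rho_j<q^{t(n-k_j+1)}$ by \eqref{eq:ratio}. Hence $\prod_a\rho_a<q^E$, where
\begin{align*}
E&=d(k_j-t-c)+t(d-t)-(r-2)dc+t(d+k_1-k_j+1)\\
&=d\bigl(k_1+t-(r-1)c\bigr)-(d-t)(k_1-k_j)-t(t-1).
\end{align*}
By \eqref{eq:hyp} we have $E\leq0$, so $\prod_a\rho_a<1$ in this case.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:wise}]
If $k=t$, then $|\F|\leq1$ and the theorem holds. So let $k>t$ and $\F\neq\varnothing$. With $d=n-k$ and $c=d-t-1$, the hypothesis reads $(r-1)c\geq k-t$, and so $c\geq1$. Follow the proof above with every $\F_i$ equal to $\F$, and write $\rho$ for the common value of the $\rho_i$. Case 1 is unchanged. In Case 2, count only the choices of $U$ and of the $F_a$ with $a\neq i,j$. This gives
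$$\rho^{r-2}\leq{k\brack t+c}q^{-(r-2)dc}.$$
If $k=t+c$, the right side is less than $1$. If $k>t+c$, it is less than $q^{d(k-t-(r-1)c)}\leq1$ by \eqref{eq:gauss}. So $\rho<1$ in Case 2.
\end{proof}

\section{Non-trivial $r$-cross $t$-intersecting families}\label{sec:HM}
Let $\F_1,\ldots,\F_r$ satisfy the hypotheses of Theorem \ref{thm:HM}. We keep $d=n-k_1$, but now put $c=d-t-2$. The hypothesis on $n$ becomes $(r-1)(c-2)\geq k_1+t$, so $c\geq3$ and $d\geq6$. Define
$$M_i={n-t-1\brack k_i-t-1},\qquad\mu_i=\frac{|\F_i|}{M_i},\qquad R_i=\frac{q^{n-t}-1}{q^{k_i-t}-1},\qquad B_i={t+1\brack1}(R_i-1)+1.$$
Exactly $R_iM_i$ subspaces of dimension $k_i$ contain a given $t$-subspace, so exactly $B_iM_i$ meet a given $(t+1)$-subspace in dimension at least $t$. Since $(R_i-1)M_i=q^{k_i-t}{n-t-1\brack k_i-t}$, the bound in Theorem \ref{thm:HM} reads $\prod_a\mu_a\leq B_r$, and the families described there attain it.

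For the rest of the section assume that $\prod_a\mu_a\geq B_r$. It suffices to show that the families have the stated form. Note that $B_i\leq B_r$, with equality only if $k_i=k_r$. As $R_i\geq q^d>8$ and ${t+1\brack1}\geq3$, we have
\begin{equation}\label{eq:large}
\prod_{a=1}^r\mu_a\geq B_i>\frac78{t+1\brack1}R_i>2R_i\qquad(i\in[r]).
\end{equation}
Let $S_i$ be a $c$-core of $\F_i$, and put $s_i=\dim S_i$ and $\eps=\frac1{8r}$. Then $(1-\eps)^r\geq\frac78$ and $(1-2\eps)^r\geq\frac34$.

\begin{lemma}\label{lem:few}
Let $i,j,h\in[r]$ be distinct and let $F_j\in\F_j$. Then fewer than $\eps|\F_h|$ members $F_h\in\F_h$ satisfy $\dim(S_i\cap F_j\cap F_h)<t$. In particular, $S_i$ is a $t$-cover of $\F_j$.
\end{lemma}

\begin{proof}
Suppose that there are $\beta|\F_h|>0$ such members. By Lemma \ref{lem:core}(ii), every choice $(F_a)_{a\neq j}$ in which $F_h$ is one of them admits a flag as in \eqref{eq:flag}. Hence $k_j\geq t+c$, and counting flags as before gives
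$$\beta\prod_{a\neq j}\mu_a\leq{k_j\brack t+c}{t+c\brack t}q^{-(r-2)d(c-1)}R_i.$$
We have $\mu_j<q^{(t+1)(n-k_j+1)}$ by \eqref{eq:ratio}, and $\prod_a\mu_a>R_i$ by \eqref{eq:large}. Using \eqref{eq:gauss} and $t+c+1<d$, we obtain $\beta<q^E$, where
\begin{align*}
E&=d(k_j-t-c)+t(d-t-1)-(r-2)d(c-1)+(t+1)(d+k_1-k_j+1)\\
&=d\bigl(k_1+t-(r-1)(c-1)\bigr)-(d-t-1)(k_1-k_j)-(t^2-1)\leq-d(r-1).
\end{align*}
Thus $\beta<2^{-6(r-1)}<\eps$.
\end{proof}

\begin{lemma}\label{lem:common}
There are an index $z$ and a $t$-subspace $T$ such that $T$ lies in every member of $\bigcup_{a\neq z}\F_a$.
\end{lemma}

\begin{proof}
Suppose not. Each $S_i$ is a $t$-cover of the other families, so $s_i\geq t+1$ for all $i$. For $i\neq j$, call the pair $(i,j)$ \emph{thin} if at least $2\eps|\F_j|$ members of $\F_j$ meet $S_i$ in dimension exactly $t$.

We claim that for each $i$ at most one pair $(i,j)$ is thin. Suppose that $(i,j)$ and $(i,h)$ are thin, with $j\neq h$, and take $F_h\in\F_h$ such that $T=F_h\cap S_i$ has dimension $t$. By Lemma \ref{lem:few}, fewer than $\eps|\F_j|$ members of $\F_j$ fail to contain $T$, so more than $\eps|\F_j|$ members meet $S_i$ exactly in $T$. Starting from one of these, we find in the same way that more than $\eps|\F_h|$ members of $\F_h$ meet $S_i$ exactly in $T$. Now let $a\neq i$ and $F\in\F_a$. One of $j,h$ differs from $a$, and Lemma \ref{lem:few}, applied to $S_i$, $F$ and that family, forces $T\subseteq F$. This contradicts our supposition and proves the claim.

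So there are at most $r<2(r-1)$ thin pairs. Hence, for some $b\in[r-1]$, at most one of the $r$ pairs $(i,i+b)$ is thin, where indices are taken modulo $r$. By Lemma \ref{lem:core}(i) and \eqref{eq:gauss}, every pair $(i,j)$ with $i\neq j$ satisfies
$$\mu_j\leq{s_i\brack t}q^{-(t+2)(s_j-t)}R_j\leq q^{(t+2)(s_i-s_j)}R_r,$$
and if it is not thin, then also
$$(1-2\eps)\mu_j\leq{s_i\brack t+1}q^{-(t+2)(s_j-t-1)}\leq q^{(t+2)(s_i-s_j)}.$$
Multiplying over the pairs $(i,i+b)$ gives $\prod_a\mu_a\leq\frac43R_r$, contrary to \eqref{eq:large}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:HM}]
Take $z$ and $T$ from Lemma \ref{lem:common}. By non-triviality, some $F_z\in\F_z$ does not contain $T$. For $i\neq z$ we have $T\subseteq S_i$ by Lemma \ref{lem:core}(iii), and $S_i\neq T$ because $S_i$ is a $t$-cover of $\F_z$. So $\sigma_i=s_i-t-1$ is non-negative. Put $\sigma=\sum_{i\neq z}\sigma_i$.

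Let $i,j\neq z$ be distinct. Lemma \ref{lem:few}, applied to $S_i$ and $F_z$, shows that fewer than $\eps|\F_j|$ members of $\F_j$ meet $S_i$ exactly in $T$. Every other member contains a $(t+1)$-subspace between $T$ and $S_i$, and the number of these subspaces is ${\sigma_i+1\brack1}\leq(q+1)^{\sigma_i}\leq(\frac34q^2)^{\sigma_i}$. Lemma \ref{lem:core}(i) now gives $(1-\eps)\mu_j\leq(\frac34q^2)^{\sigma_i}q^{-(t+2)\sigma_j}$. Multiplying along a cyclic ordering of $[r]\setminus\{z\}$, we get
\begin{equation}\label{eq:others}
(1-\eps)^{r-1}\prod_{j\neq z}\mu_j\leq\left(\tfrac34q^{-t}\right)^{\sigma}.
\end{equation}

Choose $i\neq z$ with $\sigma_i\leq\sigma/2$. Since $S_i$ is a $t$-cover of $\F_z$, and ${s+1\brack t}<q^{t+1}{s\brack t}$ for $s\geq t$, we have
$$\mu_z\leq{s_i\brack t}R_z\leq q^{(t+1)\sigma_i}{t+1\brack1}R_z\leq q^{t\sigma}{t+1\brack1}R_z.$$
With \eqref{eq:others} this yields $\prod_a\mu_a\leq\frac87(\frac34)^\sigma{t+1\brack1}R_z$. As $\frac87\cdot\frac34<\frac78$, inequality \eqref{eq:large} forces $\sigma=0$. Thus $s_i=t+1$ for all $i\neq z$.

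Again let $i,j\neq z$ be distinct, and suppose that some $F_j\in\F_j$ does not contain $S_i$. Then $F_j\cap S_i=T$, so $(1-\eps)|\F_z|\leq|\F_z[T]|\leq R_zM_z$ by Lemma \ref{lem:few}. With \eqref{eq:others} this gives $\prod_a\mu_a\leq\frac87R_z$, contrary to \eqref{eq:large}. Hence $S_i$ lies in every member of $\F_j$, and $S_i=S_j$ by Lemma \ref{lem:core}(iii).

The cores $S_i$ with $i\neq z$ are therefore a single $(t+1)$-subspace $S$, which is a $t$-cover of $\F_z$ and lies in every member of every other family. So $\mu_z\leq B_z\leq B_r$, and $\mu_j\leq1$ for $j\neq z$. Since $\prod_a\mu_a\geq B_r$, all of these are equalities. Thus $k_z=k_r$ and the families have the stated form.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, Ann. of Math. 194 (2021) 795--815.

\bibitem{CLLW} M. Cao, M. Lu, B. Lv and K. Wang, $r$-cross $t$-intersecting families for vector spaces, J. Combin. Theory Ser. A 193 (2023) 105688.

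\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961) 313--320.

\bibitem{FT} P. Frankl and N. Tokushige, Invitation to intersection problems for finite sets, J. Combin. Theory Ser. A 144 (2016) 157--211.

\bibitem{FW} P. Frankl and R. M. Wilson, The Erd\H{o}s--Ko--Rado theorem for vector spaces, J. Combin. Theory Ser. A 43 (1986) 228--236.

\bibitem{Hsieh} W. N. Hsieh, Intersection theorems for systems of finite vector spaces, Discrete Math. 12 (1975) 1--16.

\bibitem{IK} F. Ihringer and A. Kupavskii, Structure of $t$-intersecting families of vector spaces, arXiv:2605.02698.

\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, Adv. Math. 445 (2024) 109653.

\bibitem{LLW} Y. Li, B. Lv and J. Wen, On the Frankl--Tokushige conjecture and almost complete $r$-cross $t$-intersection theorems for vector spaces, arXiv:2609.05848.

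\bibitem{ShT} T. Shimizu and N. Tokushige, A product theorem for $r$-cross intersecting families of subspaces, arXiv:2608.28013.

\bibitem{SuT} S. Suda and H. Tanaka, A cross-intersection theorem for vector spaces based on semidefinite programming, Bull. Lond. Math. Soc. 46 (2014) 342--348.

\bibitem{Tok} N. Tokushige, The eigenvalue method for cross $t$-intersecting families, J. Algebraic Combin. 38 (2013) 653--662.

\bibitem{WL} J. Wen and B. Lv, On $r$-cross $t$-intersecting families for vector spaces with large product of sizes; result quoted from \cite{LLW,ShT}.
\end{thebibliography}
\end{document}
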